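\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short coupling proof of the smoothed estimation rate\\ for Wasserstein barycenters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Zhu and Chen showed that, when the transport potentials are strongly convex, the exact Wasserstein barycenter of smooth densities can be estimated as fast as a single density can be estimated in $W_2$. We give a short proof of their theorem, for the same estimator and under the same assumptions. The barycenter is handled by one application of strong convexity along a chain of couplings, followed by the Cauchy--Schwarz inequality. The same computation gives their bound for two-layer sampling with one hypothesis fewer.
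\end{abstract}

\section{Introduction}

The Wasserstein barycenter of \citet{AC} averages probability measures by moving their mass. For measures $\mu_1,\dots,\mu_m$ on $\Omega=[0,1]^d$ and positive weights $\omega_j$ with sum one, it is a minimizer $\bar\mu_m$ of
\[
V(\nu):=\frac12\sum_{j=1}^m\omega_jW_2^2(\nu,\mu_j).
\]

Suppose each $\mu_j$ is known only through $n\ge2$ independent observations. \citet{LZC} estimate each density by wavelets and take the barycenter $\tilde\mu_m^{(n)}$ of the estimates. Their main result (Theorem~3.5 there) concerns densities of Sobolev smoothness $s$, bounded above and below, with $\alpha$-strongly convex potentials. It states that $\bE W_2^2(\tilde\mu_m^{(n)},\bar\mu_m)$ is at most a constant times
\[
r_n:=\begin{cases}
n^{-\frac{2+2s}{d+2s}},& d\ge3,\\
n^{-1}(\log n)^2,& d=2,\\
n^{-1},& d=1.
\end{cases}
\]

\subsection{Contributions}

We prove this theorem in full from two ingredients. The first is the deterministic inequality
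\begin{equation}\label{eq:intro}
W_2^2(\nu,\bar\mu_m)\le\frac4{\alpha^2}\sum_{j=1}^m\omega_jW_2^2(\tilde\mu_j,\mu_j),
\end{equation}
valid for every barycenter $\nu$ of arbitrary measures $\tilde\mu_1,\dots,\tilde\mu_m$. Its proof takes two displays. The second is the known $W_2$ risk bound for one wavelet density estimator. That bound is the case $m=1$ of the theorem, so no proof can avoid it. We include a complete proof of it.

The original argument passes through the intermediate measures obtained by pushing $\tilde\mu_j$ back along the inverse transport maps. It then uses four further tools:
\begin{itemize}
\item upper and lower Fenchel-gap estimates (Lemma~B.3 there);
\item a Polyak--\L{}ojasiewicz inequality for the dual objective (Lemma~2.3);
\item density bounds for the barycenter and bi-Lipschitz bounds for the maps (Lemma~3.3);
\item stability of negative Sobolev norms under those maps (Lemma~B.6).
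\end{itemize}
Neither the intermediate measures nor any of these tools is needed here.

\subsection{Related work}

The closest argument is in \citet{LZC} itself. In proving their Remark~3.8, on optimization error, they use $\bar\mu_m$ as a competitor in the perturbed problem, as we do. Splicing that step into their main proof would also give \eqref{eq:intro}. That route still needs the convex conjugates, the Lipschitz inverse maps, the intermediate measures, both Fenchel-gap estimates and the perturbed dual gap. Our contribution is the direct proof that dispenses with these.

For unperturbed marginals, our computation reduces to the variance inequality of \citet{CMRS}. Gluing a transport plan to an optimal coupling of a measure with its estimate is the device by which \citet{MBNW} and \citet{BM} prove stability of transport maps, working with the semi-dual functional. The closing step is the usual perturbation argument for a strongly convex minimization problem. Without strong convexity of the potentials, \citet{CDM} obtain H\"older stability of barycenters.

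The density estimator and its analysis are due to \citet{NWB}, and the bound on $W_2$ by a Dirichlet energy appears in \citet{Peyre}. The rate $m^{-1}$ for barycenters of randomly drawn measures is due to \citet{LPRS}; see also \citet[Section~8.3]{CNR}.

\subsection{Notations}

We write $\cP(\Omega)$ for the probability measures on $\Omega$, identify a measure with its density when it has one, and denote pushforward by $\sharp$. The Euclidean norm is $|\cdot|$ and the $L^2(\Omega)$ norm is $\|\cdot\|_2$. The Sobolev space $H^s$ on $\Omega$ is understood as $B^s_{2,2}$ for noninteger $s$. A function $\varphi\in C^1(\Omega)$ is $\alpha$-strongly convex if
\[
\varphi(x')-\varphi(x)-\langle\nabla\varphi(x),x'-x\rangle\ge\frac\alpha2|x'-x|^2\qquad(x,x'\in\Omega),
\]
and $\lambda$-smooth if the left side is at most $\frac\lambda2|x'-x|^2$. Constants in $\lesssim$ depend only on $d$, the parameters $s,\ell,L,U$ of Section~\ref{sec:assumptions}, and the chosen wavelet basis.

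\subsection{Organization}

Section~\ref{sec:approach} recalls the estimator and proves \eqref{eq:intro}. Section~\ref{sec:complexity} proves the main theorem, with the density bound deferred to Appendix~\ref{app}. Section~\ref{sec:two} treats two-layer sampling and is not needed for the main theorem.

\section{Primal coupling approach}\label{sec:approach}

\subsection{Potentials of the barycenter problem}\label{sec:potentials}

Put $f^c(y):=\min_{x\in\Omega}\{\frac12|x-y|^2-f(x)\}$. The semi-dual problem is to maximize $\sum_j\omega_j\int f_j^c\,d\mu_j$ over continuous $f_1,\dots,f_m$ with $\sum_j\omega_jf_j=0$. A maximizer is called a Kantorovich potential.

We recall the classical facts on which the statement of the theorem rests \citep[Sections~2, 3 and 5]{AC}; see \citet{KZZC} for this formulation. If the $\mu_j$ have bounded densities, then the barycenter is unique and has a density, and the semi-dual maximum is attained and equals $\min V$. Equality of the two values forces $f_j(x)+f_j^c(y)=\frac12|x-y|^2$ almost everywhere under an optimal coupling of $\bar\mu_m$ and $\mu_j$. Differentiating in $y$, and in $x$ when $f_j\in C^1(\Omega)$, gives respectively
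\begin{equation}\label{eq:pd}
\bar\mu_m=(\id-\nabla f_j^c)\sharp\mu_j,\qquad \mu_j=(\id-\nabla f_j)\sharp\bar\mu_m.
\end{equation}
These identities are part of the set-up of \citet{LZC}. In the main theorem we use them only to identify the estimator and to interpret Assumption~\ref{A3}.

\subsection{The smoothed estimator}\label{sec:estimator}

Fix an orthonormal wavelet basis of $L^2(\Omega)$ with levels $\Psi_k$, $k\ge-1$, where $\Psi_{-1}$ consists of the scaling functions. Let $Q_k$ be the orthogonal projection onto the span of $\Psi_k$. We use only the standard properties
\begin{equation}\label{eq:wavelet}
\#\Psi_k\lesssim2^{kd},\qquad \|Q_kg\|_2\lesssim2^{-kt}\|g\|_{H^t}\quad\text{for }t\in\{1,s\}.
\end{equation}
They hold for boundary-corrected wavelets of regularity greater than $\max(1,s)$ \citep[Chapter~3]{Cohen}. The Besov norm of $B^{-1}_{2,1}$ is
\[
\|g\|_B:=\|Q_{-1}g\|_2+\sum_{k\ge0}2^{-k}\|Q_kg\|_2.
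\]

Let $\cD$ be the set of probability densities on $\Omega$ with values in $[L,U]$, and let $J:=\lfloor\log_2n/(2s+d)\rfloor$. From a sample $Z_1,\dots,Z_n$ of a density $\mu$, form
\begin{equation}\label{eq:estimator}
q:=\sum_{k\le J}\sum_{\psi\in\Psi_k}\Big(\frac1n\sum_{i=1}^n\psi(Z_i)\Big)\psi,
\qquad
\tilde\mu\in\operatorname*{argmin}_{g\in\cD}\|g-q\|_B.
\end{equation}
On $\cD$ the norm $\|\cdot\|_B$ induces the weak $L^2$ topology, in which $\cD$ is compact. So a minimizer exists and can be chosen measurably.

Algorithm~1 of \citet{LZC} builds $\tilde\mu_1,\dots,\tilde\mu_m$ in this way, computes a Kantorovich potential $(\tilde f_j)$ for them, and returns $\tilde\mu_m^{(n)}:=(\id-\nabla\tilde f_j^c)\sharp\tilde\mu_j$. By the first identity in \eqref{eq:pd}, this output is the minimizer of
\[
\widetilde V(\nu):=\frac12\sum_{j=1}^m\omega_jW_2^2(\nu,\tilde\mu_j).
\]

\subsection{Stability of the barycenter}

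The following statement is deterministic, and none of the measures in it needs a density.

\begin{proposition}[Lipschitz stability]\label{prop}
Let $\rho,\mu_1,\dots,\mu_m\in\cP(\Omega)$ satisfy $\mu_j=\nabla\varphi_j\sharp\rho$. Suppose that each $\varphi_j=\frac12|\cdot|^2-f_j$ is $\alpha$-strongly convex, with $\alpha>0$, and that $\bar f:=\sum_j\omega_jf_j=0$. Then for any $\tilde\mu_1,\dots,\tilde\mu_m\in\cP(\Omega)$ and any minimizer $\nu$ of $\widetilde V$,
\[
W_2(\nu,\rho)\le\frac{2\delta}\alpha,\qquad\text{where }\ \delta^2:=\sum_j\omega_jW_2^2(\mu_j,\tilde\mu_j).
\]
\end{proposition}

\begin{proof}
Two couplings with a common marginal can be realized on one probability space, by the gluing lemma \citep[Lemma~5.5]{San}. So for each $j$ there are random vectors
\[
X_j\sim\rho,\qquad Y_j=\nabla\varphi_j(X_j)\sim\mu_j,\qquad\tilde Y_j\sim\tilde\mu_j,\qquad\tilde X_j\sim\nu,
\]
such that $(Y_j,\tilde Y_j)$ and $(\tilde Y_j,\tilde X_j)$ are optimal couplings. By strong convexity, and then by expanding the squares,
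\begin{align}
\frac\alpha2|\tilde X_j-X_j|^2
&\le\varphi_j(\tilde X_j)-\varphi_j(X_j)-\langle Y_j,\tilde X_j-X_j\rangle\label{eq:point}\\
&=f_j(X_j)-f_j(\tilde X_j)
+\tfrac12|\tilde X_j-\tilde Y_j|^2-\tfrac12|X_j-\tilde Y_j|^2
+\langle\tilde Y_j-Y_j,\tilde X_j-X_j\rangle.\notag
\end{align}
Take expectations and sum with the weights $\omega_j$. We have $\bE|\tilde X_j-\tilde Y_j|^2=W_2^2(\nu,\tilde\mu_j)$ and $\bE|X_j-\tilde Y_j|^2\ge W_2^2(\rho,\tilde\mu_j)$. With $A^2:=\sum_j\omega_j\bE|\tilde X_j-X_j|^2$, the Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:key}
\frac\alpha2A^2\le\int\bar f\,d(\rho-\nu)+\big[\widetilde V(\nu)-\widetilde V(\rho)\big]+\delta A.
\end{equation}
The integral is zero and the bracket is nonpositive, so $A\le2\delta/\alpha$. Each $(X_j,\tilde X_j)$ couples $\rho$ with $\nu$, so $W_2(\nu,\rho)\le A$.
\end{proof}

\section{Sample complexity analysis}\label{sec:complexity}

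\subsection{Assumptions}\label{sec:assumptions}

The hypotheses are those of \citet{LZC}. The constants $L,U,s,\ell,\alpha$ are positive and finite.

\begin{assumption}\label{A1}
Each $\mu_j$ has a density on $\Omega$ with $L\le\mu_j\le U$.
\end{assumption}

\begin{assumption}\label{A2}
Each density satisfies $\|\mu_j\|_{H^s}\le\ell$.
\end{assumption}

\begin{assumption}\label{A3}
There is a Kantorovich potential $(f_1,\dots,f_m)$ for which every $\varphi_j:=\frac12|\cdot|^2-f_j$ is in $C^{1,1}(\Omega)$ and is $\alpha$-strongly convex.
\end{assumption}

Our proof uses only $C^1$ in place of $C^{1,1}$.

\subsection{Main results}

We first record the risk of a single density estimate. The proof is in Appendix~\ref{app}.

\begin{lemma}[Risk of one smoothed marginal]\label{lem}
If $\mu\in\cD$ and $\|\mu\|_{H^s}\le\ell$, then the estimator \eqref{eq:estimator} satisfies $\bE W_2^2(\tilde\mu,\mu)\lesssim r_n$.
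\end{lemma}

\begin{theorem}[Barycenter estimation; {\citealp[Theorem~3.5]{LZC}}]\label{thm}
Under Assumptions~\ref{A1}--\ref{A3},
\[
\bE W_2^2\big(\tilde\mu_m^{(n)},\bar\mu_m\big)\lesssim\alpha^{-2}r_n.
\]
The implied constant does not depend on $\alpha$, $m$ or the weights.
\end{theorem}

\begin{proof}
By Assumption~\ref{A3} and \eqref{eq:pd}, $\mu_j=\nabla\varphi_j\sharp\bar\mu_m$ and $\sum_j\omega_jf_j=0$. For each realization of the data, apply Proposition~\ref{prop} with $\rho=\bar\mu_m$ and $\nu=\tilde\mu_m^{(n)}$. Taking expectations and using Lemma~\ref{lem},
\[
\bE W_2^2\big(\tilde\mu_m^{(n)},\bar\mu_m\big)\le\frac4{\alpha^2}\sum_j\omega_j\bE W_2^2(\tilde\mu_j,\mu_j)\lesssim\alpha^{-2}r_n.\qedhere
\]
\end{proof}

\begin{remark}[Other estimators and inexact minimization]
Inequality \eqref{eq:key} holds for all $\tilde\mu_j$ and all $\nu$. Suppose that $\widetilde V(\nu)\le\min\widetilde V+\varepsilon$. Since $\delta A\le\alpha A^2/4+\delta^2/\alpha$, we obtain
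\[
W_2^2(\nu,\bar\mu_m)\le4\delta^2/\alpha^2+4\varepsilon/\alpha.
\]
Thus any estimates of the marginals may be used, including the empirical measures. For the wavelet estimates, solving the primal problem to accuracy $\varepsilon=r_n$ preserves the rate.
\end{remark}

\begin{remark}[The barycenter functional]
The companion result on the optimal value \citep[Theorem~3.4]{LZC} follows from Lemma~\ref{lem} exactly as in that paper. The triangle inequality gives $|\widetilde V-V|\le\sqrt d\,\delta$ on $\cP(\Omega)$, so $\bE(\min\widetilde V-\min V)^2\lesssim r_n$.
\end{remark}

\section{Application: the two-layer sampling model}\label{sec:two}

Now let $\mu_1,\dots,\mu_m$ be independent draws from a law $\bP$ on $\cP(\Omega)$, each observed through $n$ points, and let $\omega_j=1/m$. The target is a minimizer $\mu^*$ of $\nu\mapsto\int W_2^2(\nu,\mu)\,d\bP(\mu)$. Write $\sigma^2$ for the minimum value. The following condition comes from \citet{LPRS}.

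\begin{assumption}\label{A4}
There are $0<\kappa\le\lambda<\kappa+1$ such that each $\mu\in\operatorname{supp}\bP$ equals $\nabla\varphi_\mu\sharp\mu^*$ for some $\kappa$-strongly convex and $\lambda$-smooth $\varphi_\mu$.
\end{assumption}

\citet[Theorem~4.1]{LZC} also impose Assumption~\ref{A3} on the random measures $\mu_1,\dots,\mu_m$. Comparing the estimator directly with $\mu^*$ makes this unnecessary.

\begin{theorem}[Two-layer sampling]
Suppose that Assumption~\ref{A4} holds and that every $\mu\in\operatorname{supp}\bP$ satisfies the bounds in Assumptions~\ref{A1} and~\ref{A2}. Then
\[
\bE W_2^2\big(\tilde\mu_m^{(n)},\mu^*\big)\lesssim\frac{\sigma^2/m+r_n}{(1+\kappa-\lambda)^2}.
\]
\end{theorem}

\begin{proof}
In this proof $\|\cdot\|$ is the norm of $L^2(\mu^*)$. The derivation of \eqref{eq:key} did not use $\bar f=0$. So it applies with $\rho=\mu^*$, $\varphi_j=\varphi_{\mu_j}$, $\alpha=\kappa$ and $\nu=\tilde\mu_m^{(n)}$. Smoothness of the $\varphi_j$ gives
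\[
\bar f(x)-\bar f(x')\le-\langle\nabla\bar f(x),x'-x\rangle+\tfrac{\lambda-1}2|x'-x|^2.
\]
Evaluating at $(X_j,\tilde X_j)$ and averaging shows that $\int\bar f\,d(\mu^*-\nu)\le\|\nabla\bar f\|A+\frac{\lambda-1}2A^2$. Hence \eqref{eq:key} yields
\[
W_2(\nu,\mu^*)\le A\le\frac{2(\delta+\|\nabla\bar f\|)}{1+\kappa-\lambda}.
\]
Lemma~\ref{lem}, applied conditionally on the $\mu_j$, gives $\bE\delta^2\lesssim r_n$. It remains to show that $\bE\|\nabla\bar f\|^2=\sigma^2/m$.

The map $T_\mu:=\nabla\varphi_\mu$ induces the unique optimal coupling of $\mu^*$ and $\mu$. It therefore depends continuously on $\mu$ in $L^2(\mu^*)$ \citep[Corollary~5.23]{Villani}, and we may put $\bar T:=\int T_\mu\,d\bP(\mu)$. By minimality of $\mu^*$,
\[
\sigma^2\le\int W_2^2(\bar T\sharp\mu^*,\mu)\,d\bP(\mu)\le\int\|\bar T-T_\mu\|^2\,d\bP(\mu)=\sigma^2-\|\bar T-\id\|^2,
\]
so $\bar T=\id$. Thus $\nabla\bar f$ is the average of the $m$ independent centered elements $\id-T_{\mu_j}$ of $L^2(\mu^*)$, each with second moment $\sigma^2$.
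\end{proof}

\begin{thebibliography}{99}

\bibitem[Agueh and Carlier(2011)]{AC}
M. Agueh and G. Carlier. Barycenters in the Wasserstein space. \emph{SIAM J. Math. Anal.} 43, 904--924, 2011.

\bibitem[Balakrishnan and Manole(2025)]{BM}
S. Balakrishnan and T. Manole. Stability bounds for smooth optimal transport maps and their statistical implications. arXiv:2502.12326, 2025.

\bibitem[Carlier et~al.(2024)]{CDM}
G. Carlier, A. Delalande and Q. M\'erigot. Quantitative stability of barycenters in the Wasserstein space. \emph{Probab. Theory Related Fields} 188, 1257--1286, 2024.

\bibitem[Chewi et~al.(2020)]{CMRS}
S. Chewi, T. Maunu, P. Rigollet and A. J. Stromme. Gradient descent algorithms for Bures--Wasserstein barycenters. \emph{Conference on Learning Theory}, 2020.

\bibitem[Chewi et~al.(2024)]{CNR}
S. Chewi, J. Niles-Weed and P. Rigollet. Statistical optimal transport. arXiv:2407.18163, 2024.

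\bibitem[Cohen(2003)]{Cohen}
A. Cohen. \emph{Numerical Analysis of Wavelet Methods}. North-Holland, 2003.

\bibitem[Kim et~al.(2025)]{KZZC}
K. Kim, B. Zhou, C. Zhu and X. Chen. Sobolev gradient ascent for optimal transport: barycenter optimization and convergence analysis. arXiv:2505.13660, 2025.

\bibitem[Le~Gouic et~al.(2023)]{LPRS}
T. Le Gouic, Q. Paris, P. Rigollet and A. J. Stromme. Fast convergence of empirical barycenters in Alexandrov spaces and the Wasserstein space. \emph{J. Eur. Math. Soc.} 25, 2229--2250, 2023.

\bibitem[Li et~al.(2026)]{LZC}
P. Li, C. Zhu and X. Chen. Smoothed estimation of Wasserstein barycenters. arXiv:2605.03300, 2026.

\bibitem[Manole et~al.(2024)]{MBNW}
T. Manole, S. Balakrishnan, J. Niles-Weed and L. Wasserman. Plugin estimation of smooth optimal transport maps. \emph{Ann. Statist.} 52, 966--998, 2024.

\bibitem[Niles-Weed and Berthet(2022)]{NWB}
J. Niles-Weed and Q. Berthet. Minimax estimation of smooth densities in Wasserstein distance. \emph{Ann. Statist.} 50, 1519--1540, 2022.

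\bibitem[Peyre(2018)]{Peyre}
R. Peyre. Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. \emph{ESAIM Control Optim. Calc. Var.} 24, 1489--1501, 2018.

\bibitem[Santambrogio(2015)]{San}
F. Santambrogio. \emph{Optimal Transport for Applied Mathematicians}. Birkh\"auser, 2015.

\bibitem[Villani(2009)]{Villani}
C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\end{thebibliography}

\appendix
\section{Deferred proof}\label{app}

We follow \citet{NWB}, whose argument is short in the quadratic case. We use the Benamou--Brenier formula \citep[Theorem~5.28]{San} in the following form. If positive probability densities $(\rho_t)_{0\le t\le1}$ on $\Omega$ and a square-integrable vector field $w$ satisfy $\frac d{dt}\int h\rho_t=\int\langle\nabla h,w\rangle$ for all $h\in C^1(\Omega)$, then
\[
W_2^2(\rho_0,\rho_1)\le\int_0^1\!\!\int_\Omega\frac{|w|^2}{\rho_t}\,dx\,dt.
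\]

\begin{proof}[Proof of Lemma~\ref{lem}]
The function $g:=\tilde\mu-\mu$ has integral zero. By the Poincar\'e inequality and the Riesz representation theorem, there is a mean-zero $u\in H^1$ with $\int\langle\nabla h,\nabla u\rangle=\int hg$ for all $h\in H^1$. Taking $\rho_t=\mu+tg\ge L$ and $w=\nabla u$ gives $W_2^2(\tilde\mu,\mu)\le\|\nabla u\|_2^2/L$. By \eqref{eq:wavelet} with $t=1$ and the Poincar\'e inequality,
\[
\|\nabla u\|_2^2=\int ug\le\sum_k\|Q_ku\|_2\|Q_kg\|_2\lesssim\|\nabla u\|_2\|g\|_B.
\]
Since $\mu\in\cD$ and $\tilde\mu$ is a nearest point to $q$ in $\cD$, it follows that
\[
W_2(\tilde\mu,\mu)\lesssim\|\tilde\mu-\mu\|_B\le2\|q-\mu\|_B.
\]

For $k\le J$, each empirical coefficient in \eqref{eq:estimator} is unbiased and has variance at most $\frac1n\int\psi^2\mu\le U/n$. Hence $\bE\|Q_k(q-\mu)\|_2^2\lesssim2^{kd}/n$. For $k>J$, \eqref{eq:wavelet} with $t=s$ gives $\|Q_k(q-\mu)\|_2=\|Q_k\mu\|_2\lesssim2^{-ks}$. By Minkowski's inequality,
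\[
\big(\bE W_2^2(\tilde\mu,\mu)\big)^{1/2}\lesssim n^{-1/2}\sum_{k=-1}^J2^{k(d/2-1)}+2^{-J(1+s)}.
\]
Recall that $2^J$ is within a factor of two of $n^{1/(2s+d)}$. So the last term is of order $n^{-(1+s)/(2s+d)}$, which is at most $n^{-1/2}$ when $d\le2$. The first term is of order $n^{-1/2}$ for $d=1$, of order $n^{-1/2}\log n$ for $d=2$, and of order $n^{-(1+s)/(2s+d)}$ for $d\ge3$. In every case the sum is $\lesssim r_n^{1/2}$.
\end{proof}

\end{document}
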